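\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{exmp}[theorem]{Example}
\newtheorem{rmq}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\GG}{\mathbb G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bk}{\mathbf k}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\by}{\mathbf y}
\newcommand{\eps}{\varepsilon}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

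\title{On the stability condition for quotients of cluster algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $B$ be a skew-symmetrizable matrix and $G$ any group of automorphisms of $B$. Dupont showed that if $(B,G)$ is admissible and stable, then the coefficient-free cluster algebra $\cA(B/G)$ is contained in the projection $\pi(\cA(B))$. We prove the converse. We also prove that it is enough to assume admissibility and stability on each strongly connected component of $B$. When $\cA(B/G)$ equals its upper cluster algebra, these conditions are equivalent to $\cA(B/G)=\pi(\cA(B))$, but in general the inclusion can be strict. As an application, we unfold every valued graph whose non-simply-laced arrows lie on no oriented cycle.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

The cluster algebras of Fomin and Zelevinsky \cite{FZ1} are best understood when the exchange matrix is skew-symmetric, since representations of quivers are then available. A classical way of reaching the other ones is to write the exchange matrix as the quotient $B/G$ of a skew-symmetric matrix $B$ by a group of automorphisms. One then applies the projection $\pi$ which identifies the initial variables lying in the same orbit.

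The basic result on this construction is due to Dupont \cite[Theorem 2.24, Corollary 2.25]{Dupont}. If the pair $(B,G)$ is admissible and stable, then $\cA(B/G)\subset\pi(\cA(B))$. He also showed that equality holds for Dynkin quivers. Stability, also called global foldability, requires admissibility to survive every sequence of orbit mutations. It usually involves infinitely many matrices and can be hard to verify \cite[\S4.4]{FWZ}.

Several sufficient conditions are known. Demonet proved that admissible actions on acyclic quivers are stable \cite{Demonet}, and Huang and Li extended the acyclic theory to sign-skew-symmetric matrices \cite{HL}. Felikson, Shapiro and Tumarkin constructed unfoldings in finite mutation type \cite{FST}. The work closest to ours is that of Fei \cite{Fei}, whose modulations amount to quivers with an action of a cyclic group. He shows that stability can be tested along one reddening sequence, and that it is preserved by a triangular extension \emph{provided both parts have reddening sequences}. Surjective folding morphisms are known in acyclic situations \cite{HL,Ye} and, by Jung and Oh, for the cluster algebras of positive braids \cite{JO}.

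Here we determine exactly when the conclusion of Dupont's theorem holds. For an arbitrary skew-symmetrizable matrix $B$ and an arbitrary group $G$ of automorphisms, we prove that the inclusion $\cA(B/G)\subset\pi(\cA(B))$ forces $(B,G)$ to be admissible and stable. Comparing seeds is not enough for this, since a cluster variable of $\cA(B/G)$ could be a polynomial in projections of unrelated cluster variables. In fact, the statement is false over $\Q$ (Example \ref{ex:hexagon}). We then prove that the hypotheses need only be checked on the strongly connected components of $B$. Demonet's theorem is the case where all components are single vertices. For triangular extensions, this removes the reddening sequences from Fei's criterion, as well as the restriction on the group. The results are displayed in Figure \ref{fig}.

\begin{figure}[ht]
$$\xymatrix@C=60pt@R=26pt{
(B,G)\text{ stable admissible} \ar@{=>}@<5pt>[r]^-{\text{\cite{Dupont}}} \ar@{<=>}[d]^{\ \text{Theorem \ref{thm:main}}}
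& \cA(B/G)\subset\pi(\cA(B)) \ar@{=>}@<5pt>[l]^-{\text{Theorem \ref{thm:converse}}}\\
\text{each component stable admissible}
}$$
\caption{Stability and the inclusion of cluster algebras}\label{fig}
\end{figure}

Our tools are the scattering diagrams and theta functions of Gross, Hacking, Keel and Kontsevich \cite{GHKK}. Projections of scattering diagrams along a group action were introduced by Zhou \cite{Zhou} and by Mandel and Qin \cite{MQ}, and are also used in \cite{CMQ,Fei}. Without a reddening sequence, the projected diagram may differ from that of $B/G$ even when the pair is stable. Theorem \ref{thm:defects} says which differences are compatible with stability.

Section \ref{sec:prelim} fixes notation and collects the results we use. The converse is proved in Section \ref{sec:necessity}. Section \ref{sec:defects} treats strongly connected components and ends with the main result, Theorem \ref{thm:main}. In Section \ref{sec:applications} we discuss the case of equality and construct unfoldings.

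\section{Preliminaries}\label{sec:prelim}

\subsection{Cluster algebras}

Let $I$ be a finite set and $B=(b_{ij})\in M_I(\Z)$, with $d_ib_{ij}=-d_jb_{ji}$ for some positive rationals $d_i$. There is an \emph{arrow} $i\to j$ when $b_{ij}>0$. We write $B_J$ for the principal submatrix on $J\subset I$, $(e_i)$ for the standard basis of $\Z^I$ and $[x]_+=\max(x,0)$. We set
$$\pr nm=\sum_i d_in_im_i,\qquad \omega(n,n')=\pr n{Bn'}.$$
The form $\omega$ is skew-symmetric. A point $m\in\R^I$ is \emph{generic} if $\pr nm\ne0$ for all non-zero $n\in\Z^I$.

Let $\Cl(B)\subset\Z[\bu^{\pm1}]$ be the set of coefficient-free cluster variables of the seed $(B,\bu)$, the exchange relations being
$$u_ku_k'=\prod_iu_i^{[b_{ik}]_+}+\prod_iu_i^{[-b_{ik}]_+}.$$
The cluster algebra $\cA(B)$ is the $\Z$-algebra generated by $\Cl(B)$. The upper cluster algebra $\cU(B)$ is the intersection of the Laurent polynomial rings over $\Z$ of all clusters. None of these changes if $B$ is replaced by $-B$.

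Let $\by=(y_i)_{i\in I}$ be further variables and $\hat y^n=y^nu^{Bn}$. Every $z\in\Cl(B)$ is the value at $\by=1$ of a cluster variable with principal coefficients $\tilde z=u^\gamma F_z(\hat y)$, where $\gamma$ is its $g$-vector \cite{FZ4}. The polynomial $F_z$ has non-negative coefficients and constant term $1$ \cite{GHKK}.

Let $K\subset I$ be a set of pairwise non-adjacent vertices and $\eps=\pm1$. We define linear involutions $S_\eps,T_\eps$ of $\R^I$ by setting, for $k\in K$ and $i\notin K$,
\begin{align*}
(S_\eps m)_k&=-m_k, & (S_\eps m)_i&=m_i+\sum_{k\in K}[\eps b_{ik}]_+m_k,\\
(T_\eps n)_k&=-n_k+\sum_{j}[-\eps b_{kj}]_+n_j, & (T_\eps n)_i&=n_i.
\end{align*}
They are the compositions of the maps attached to the single vertices of $K$. If $B'$ is obtained by mutating once at each vertex of $K$, then (see \cite[\S3]{BFZ})
\begin{equation}\label{eq:ST}
B'=S_\eps BT_\eps,\qquad \pr{T_\eps n}{S_\eps m}=\pr nm.
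\end{equation}

The \emph{tropical mutation} $\tau_k$ replaces the $k$-th coordinate of $n\in\Z^I$ by
$$-n_k+\min\Big(\sum_j[b_{kj}]_+n_j,\ \sum_j[-b_{kj}]_+n_j\Big).$$
It is an involution and it fixes $\N e_j$ pointwise for $j\neq k$. For $K=\{k\}$, we have $\tau_k(n)=T_\eps n$ whenever $\eps(Bn)_k\ge0$. Finally, set
$$\nu_n\Big(\sum_m c_mu^m\Big)=\min\{\pr nm : c_m\neq0\}.$$

\begin{lem}\label{lem:trop}
Let $(B',\bu')$ be obtained from $(B,\bu)$ by a sequence of mutations. Let $n'$ be obtained from $n$ by the corresponding tropical mutations, each computed with the current matrix. Then $\nu_n(u_i')=d_in_i'$ for all $i$.
\end{lem}
\begin{proof}
Apply $\nu_n$ to each exchange relation. By positivity there is no cancellation, and $d_j[\pm b_{jk}]_+=d_k[\mp b_{kj}]_+$.
\end{proof}

\subsection{Automorphisms and orbit mutations}

A \emph{group of automorphisms} of $B$ is a finite group $G$ acting on $I$ with $b_{gi,gj}=b_{ij}$. After averaging, we assume $d_{gi}=d_i$. The group acts by $gu_i=u_{gi}$ and $gy_i=y_{gi}$, and it permutes the variables $\tilde z$. We write $\bi$ for the orbit of $i$ and $\bar I$ for the set of orbits. The \emph{quotient matrix} $\bar B=B/G$ and the \emph{projection} $\pi:\Z[\bu^{\pm1}]\to\Z[\bv^{\pm1}]$ are given by
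$$\bar b_{\bi\bj}=\sum_{i\in\bi}b_{ij},\qquad \pi(u_i)=v_\bi,$$
where $\bv$ is the initial cluster of $\cA(B/G)$. The matrix $\bar B$ is skew-symmetrizable with $\bar d_\bi=d_i/|\bi|$, because
\begin{equation}\label{eq:omega}
\bar d_\bi\bar b_{\bi\bj}=\frac1{|\bi||\bj|}\sum_{i\in\bi,\,j\in\bj}\omega(e_i,e_j).
\end{equation}
Let $\rho:\R^I\to\R^{\bar I}$ be summation over orbits, and let $s(\bar m)$ be the unique $G$-invariant preimage of $\bar m$. Then $\rho B=\bar B\rho$ and $\pr n{s\bar m}=\pr{\rho n}{\bar m}$.

Following \cite{Dupont}, the pair $(B,G)$ is \emph{admissible} if no path of length one or two joins two vertices of one orbit. Equivalently, no orbit contains an arrow and no two orbits are joined by arrows in both directions. The \emph{orbit mutation} $\mu^G_\bk=\prod_{k\in\bk}\mu_k$ is then defined. An admissible pair is \emph{stable} if it remains admissible under all sequences of orbit mutations. The following lemma is essentially the inductive step of Dupont's theorem.

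\begin{lem}\label{lem:step}
Let $(B,G)$ be admissible, $(B',\bu')=\mu^G_\bk(B,\bu)$ and $(\bar B',\bv')=\mu_\bk(\bar B,\bv)$. Let $S_\eps,T_\eps$ and $\bar S_\eps,\bar T_\eps$ be the corresponding involutions.
\begin{enumerate}
\item $G$ is a group of automorphisms of $B'$, and no orbit contains an arrow of $B'$.
\item $\rho T_\eps=\bar T_\eps\rho$, $S_\eps s=s\bar S_\eps$ and $B'/G=\bar B'$.
\item $\pi(u_i')=v_\bi'$, and the projections defined by $\bu$ and by $\bu'$ agree on $\cA(B)$.
\end{enumerate}
\end{lem}
\begin{proof}
The maps $S_\eps,T_\eps$ commute with $G$. An arrow created inside an orbit would come from a path of length two. This gives (1).

By admissibility, $\sum_{i\in\bi}[\pm b_{ij}]_+=[\pm\bar b_{\bi\bj}]_+$. Hence $\rho T_\eps=\bar T_\eps\rho$, $\rho S_\eps=\bar S_\eps\rho$ and $\pi(u'_i)=v'_\bi$. The rest of (2) follows from equivariance and \eqref{eq:ST}. For the last claim, expand an element of $\cA(B)$ in $\bu'$, clear the denominator and apply $\pi$.
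\end{proof}

\subsection{Scattering diagrams}

Let $N^+=\N^I\setminus\{0\}$ and $|n|=\sum n_i$. For $n\in N^+$, let $X_n$ be the continuous derivation of $\Q[\bu^{\pm1}][[\by]]$ given by
$$X_n(u^m)=\pr nm\,\hat y^nu^m,\qquad X_n(y_i)=0.$$
Then $[X_n,X_{n'}]=\omega(n,n')X_{n+n'}$. We set $\fg=\prod_{n\in N^+}\Q X_n$ and view $\GG=\exp\fg$ as a group of ring automorphisms.

For $m\in\R^I$, the sign of $\pr nm$ splits $\fg$ into three subalgebras $\fg^m_+,\fg^m_0,\fg^m_-$. Every $h\in\GG$ factors uniquely as
$$h=h^m_+\,h^m_0\,h^m_-,\qquad h^m_\bullet\in\exp\fg^m_\bullet .$$
If $\log h$ lies in a closed $N^+$-graded subalgebra, so do the logarithms of the three factors. We set
$$\Omega_n(h,m)=\text{the coefficient of $X_n$ in }\log h^m_0,\qquad a_n(h)=\Omega_n(h,Bn).$$
Both are zero by convention if $n\notin N^+$. The numbers $a_n(h)$ are the \emph{initial data} of Kontsevich and Soibelman \cite{KS}.

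For $J\subset I$, let $\GG_J$ be the subgroup defined by the $X_n$ with $n$ supported in $J$. Setting $y_l=0$ for $l\notin J$ gives a retraction $h\mapsto h_J$ onto $\GG_J$, which commutes with the factorizations.

\begin{lem}\label{lem:initial}
Let $h=\exp(\sum c_nX_n)$.
\begin{enumerate}
\item If $\pr nm=0$ and $m$ is close enough to $Bn$, then $\Omega_n(h,m)=a_n(h)$.
\item If $m_i=0$, then $\Omega_{e_i}(h,m)=c_{e_i}$.
\item For $i\neq j$, we have $a_{e_i+e_j}(h)=c_{e_i+e_j}-\frac12|\omega(e_i,e_j)|\,c_{e_i}c_{e_j}$.
\end{enumerate}
\end{lem}
\begin{proof}
For $m$ close to $Bn$, we have $h^m_0=(h^{Bn}_0)^m_0$ in total degrees at most $|n|$. The coefficient of $X_n$ vanishes on brackets in $\fg_0^{Bn}$, because $\omega(n',n-n')=\omega(n',n)=0$ there. It therefore defines a morphism $\exp\fg_0^{Bn}\to\Q$. This morphism kills the two outer factors of $h_0^{Bn}$ at $m$, which proves (1). The other points follow from the Baker--Campbell--Hausdorff formula in degrees one and two.
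\end{proof}

We now state what we need from \cite{GHKK}, always with principal coefficients. The matrix entry $\epsilon_{ij}$ of that paper is our $b_{ji}$, and its multipliers are proportional to our $1/d_i$.

\begin{theorem}[{\cite[Theorems 1.17, 1.21, 1.24 and \S\S2, 4, 5]{GHKK}}]\label{thm:GHKK}
\mbox{}
\begin{enumerate}
\item There is a unique $\Theta=\Theta(B)\in\GG$ with $a_{re_k}(\Theta)=(-1)^{r-1}/(d_kr^2)$ for $k\in I$, $r\geq1$, and $a_n(\Theta)=0$ for all other $n$. For generic $m$, the path-ordered product from the positive orthant to $m$ in the cluster scattering diagram $\fD(B)$ is $\Theta^m_-$.
\item Take $K=\{k\}$. On the half-space $\eps m_k>0$, the map $S_\eps$ carries $\fD(B)$ to $\fD(\mu_kB)$ up to equivalence. The elements attached to the walls are transformed by $X_n\mapsto X_{T_\eps n}$.
\item The $g$-vectors of a cluster span a simplicial cone, called a cluster cone. Its interior meets no wall and its facets are covered by walls. Adjacent clusters give cones on opposite sides of a common facet. If $m$ is a generic point and $\gamma$ an integer point of one cluster cone, then $(\Theta^m_-)^{-1}(u^\gamma)$ is the cluster monomial with $g$-vector $\gamma$.
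\end{enumerate}
\end{theorem}

By uniqueness, $\Theta$ commutes with every automorphism of $B$, and $\Theta_J$ is identified with $\Theta(B_J)$. Thus $\Theta_J$ defines the diagram $\fD_J$ of the seed in which $L=I\setminus J$ is frozen. Point (3) also holds for $\fD_J$, whose cluster cones are those of $B_J$ multiplied by $\R^L$, frozen variables being inverted. Note that $\Theta_{\{k\}}(u^m)=u^m(1+\hat y_k)^{m_k}$.

\begin{corol}\label{cor:mutation}
In the situation of \eqref{eq:ST}, assume that $\eps m_k>0$ for all $k\in K$. Then $\Omega_n(\Theta(B),m)=\Omega_{T_\eps n}(\Theta(B'),S_\eps m)$ for every $n\in\Z^I$.
\end{corol}
\begin{proof}
We may assume that $K=\{k\}$. In bounded degree, $\Theta_0^m$ is the path-ordered product of the walls through $m$, along a short path from $m+\xi$ to $m-\xi$. Here $\xi$ is any small generic vector pairing positively with all degrees carried by these walls. Indeed, for $\xi$ in the positive orthant one sees this by cutting the line $m+\R\xi$ into three pieces, and all such $\xi$ lie on the same side of each of these walls.

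By Theorem \ref{thm:GHKK}(2) and \eqref{eq:ST}, this description is preserved by $(S_\eps,T_\eps)$. All degrees involved lie in $N^+\cap T_\eps N^+$, so one may truncate with respect to $|n|+|T_\eps n|$ on both sides.
\end{proof}

The next lemma is a formal version of a vanishing result for attractor invariants \cite[Theorem 3.9]{MP}.

\begin{lem}\label{lem:triangular}
Let $I=J\sqcup L$ with $b_{jl}\ge0$ for all $j\in J$, $l\in L$. Let $h\in\GG_J$ and $h'\in\GG_L$. Then $a_n(hh')$ equals $a_n(h)$ if $n$ is supported in $J$, equals $a_n(h')$ if $n$ is supported in $L$, and vanishes otherwise. In particular, $\Theta=\Theta_J\Theta_L$.
\end{lem}
\begin{proof}
Using a retraction, we may assume that $n$ has support $I$ and that $J,L$ are non-empty. If there is no arrow from $J$ to $L$, the Lie algebras of $\GG_J$ and $\GG_L$ commute, so $a_n(hh')=0$.

Otherwise, set $m=Bn$ and write $n=n_J+n_L$. Then $\pr{n_J}m=\omega(n_J,n_L)>0$. The middle factor of $hh'$ at $m$ is that of $h^m_0h^m_-h'$. The logarithm of the latter element lies in the graded subalgebra spanned by the $X_{n'}$ with $\pr{n'_J}m\le0$. This subalgebra does not contain $X_n$.
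\end{proof}

\subsection{Theta functions}

Fix $J\subset I$. For $q\in\Z^I$, let $\vartheta_q$ be the theta function of $\fD_J$, expanded in the positive orthant. It is the product of $u^q$ and a power series in $(\hat y_j)_{j\in J}$ with constant term $1$. Hence every $z\in\Z[\bu^{\pm1}][[\by]]$ has a unique $\by$-adically convergent expansion
$$z=\sum_{n,q}c_{n,q}\,y^n\vartheta_q.$$
We call $z$ \emph{finite} if it lies in $\Z[\bu^{\pm1}][\by]$. We call it \emph{$J$-positive} if $(\Theta_J)^m_-(z)$ has coefficients in $\N$ for all generic $m$. In that case $z$ and $\Theta_J(z)$ have coefficients in $\N$. Products of $J$-positive elements are $J$-positive.

\begin{theorem}[\cite{GHKK}]\label{thm:theta}
\mbox{}
\begin{enumerate}
\item Each $\vartheta_q$ is $J$-positive.
\item The number $c_{n,q}$ is the coefficient of $y^nu^q$ in $(\Theta_J)^m_-(z)$, for generic $m$ close enough to $q$.
\item If $q_j\ge0$ for all $j\in J$, then $\vartheta_q=u^q$. If $J=I$, every $\tilde z$ is a theta function.
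\item A finite theta function is a Laurent polynomial in every cluster obtained by mutations in $J$.
\end{enumerate}
\end{theorem}

For these four points see, respectively, Theorems 1.13 and 3.5, the proof of Proposition 6.4, Proposition 3.8 and Theorem 4.9, and Proposition 7.1 of \cite{GHKK}. For (2), see also \cite{Mandel}. By (2), a $J$-positive element has all $c_{n,q}\ge0$, so no cancellation occurs in its expansion. This gives:

\begin{corol}\label{cor:finite}
The expansion of a finite $J$-positive element has finitely many terms, and every theta function occurring in it is finite.
\end{corol}

Let $\iota$ be the involution $u_i\mapsto u_i^{-1}$, $y_i\mapsto y_i$. The map $h\mapsto\iota h^{-1}\iota$ is an anti-isomorphism from the group of $B$ to that of $-B$, and it preserves the coefficients of $\log h$. It preserves each $a_n$, so it sends $\Theta(B)$ to $\Theta(-B)$. Therefore $m\mapsto-m$ carries the walls and broken lines of $B$ to those of $-B$, exchanging the positive and negative orthants. Writing $\vartheta^{-B}$ for the theta functions of $-B$, we get
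\begin{equation}\label{eq:opposite}
\Theta_J(\vartheta_q)=\iota(\vartheta^{-B}_{-q}).
\end{equation}
In particular, $\vartheta_q=\Theta_J^{-1}(u^q)$ if $q_j\le0$ for all $j\in J$. For $j\in J$, we may thus write
\begin{equation}\label{eq:P}
\vartheta_{-e_j}=\Theta_J^{-1}(u_j^{-1})=u_j^{-1}P_j,\qquad \iota(\vartheta^{-B}_{-e_j})=\Theta_J(u_j)=u_jP_j^*,
\end{equation}
where $P_j,P_j^*$ are series in $(\hat y_i)_{i\in J}$ with coefficients in $\N$ and constant term $1$.

\section{Necessity of the stability condition}\label{sec:necessity}

In this section, $G$ is any group of automorphisms of $B$. We first show that an inclusion of cluster algebras makes certain automorphisms $\Theta_J$ birational. We then obtain admissibility from a divisibility argument.

\subsection{Finiteness of theta functions}

\begin{lem}\label{lem:positive}
For every $J\subset I$ and every $z\in\Cl(B)$, the element $\tilde z$ is $J$-positive.
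\end{lem}
\begin{proof}
It is $I$-positive by Theorem \ref{thm:theta}. Fix a generic $m$ and an integer $r$. Choose a generic $m'$ which agrees with $m$ on $J$ and has very large coordinates outside $J$. Every $n\in N^+$ with $|n|\le r$ and $\pr n{m'}<0$ is then supported in $J$. So $\Theta^{m'}_-$ and $(\Theta_J)^m_-$ agree in degrees at most $r$. Since $r$ is arbitrary, the lemma follows.
\end{proof}

\begin{lem}\label{lem:finite}
Let $J$ be a union of orbits and let $Z$ be a product of variables $\tilde z$. Assume that $\Theta_J(Z)$ contains a monomial $y^nu^p$ with $(\rho p)_\bj<0$ for every orbit $\bj\subset J$. Then all theta functions of $\fD_J$ are finite.
\end{lem}
\begin{proof}
The element $Z^*=\prod_{g\in G}gZ$ is finite and $J$-positive, and $\Theta_J(Z^*)=\prod_gg\Theta_J(Z)$. By positivity, this product contains a monomial with $\bu$-exponent $p^*=\sum_ggp$. For $j\in J$ we have $p_j^*=|G|(\rho p)_\bj/|\bj|<0$, so $(\Theta_J)^m_-=\Theta_J$ for $m$ near $p^*$. By Theorem \ref{thm:theta}(2), $\vartheta_{p^*}$ occurs in the expansion of $Z^*$. By Corollary \ref{cor:finite},
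$$\vartheta_{p^*}=u^{p^*}\prod_{j\in J}P_j^{-p_j^*}$$
is finite. Each $P_j$ is then finite, again by positivity.

Now let $q\in\Z^I$. Write $q=q'+q''$ with $q'\ge0$ and $q''\le0$. The product $\vartheta_{q'}\vartheta_{q''}=u^q\prod_{j\in J}P_j^{-q_j''}$ is finite and $J$-positive. It equals $u^q$ at $\by=0$, so $\vartheta_q$ occurs in its expansion and is finite.
\end{proof}

\subsection{Detecting admissibility}

We denote by $v_\bk'$ the new cluster variable in $\mu_\bk(B/G,\bv)$.

\begin{prop}\label{prop:key}
If $v'_\bk\in\pi(\cA(B))$ for every orbit $\bk$, then $(B,G)$ is admissible.
\end{prop}
\begin{proof}
Assume that it is not. If some orbit contains an arrow, let $J$ be that orbit. Otherwise, let $J$ be the union of two orbits joined by arrows in both directions. In either case, every vertex of $J$ is the source of an arrow ending in $J$.

Let $\Lambda$ be the ring of Laurent polynomials over $\Z$ in the $v_\bi$ with $\bi\not\subset J$. Let $R\subset\Z[\bv^{\pm1}]$ be the ring generated by $\Lambda$ and $\pi(\cA(B))$. We extend $\pi$ by $\pi(y_i)=1$. Then $\pi(\hat y_j)=\eta_\bj$, where $\eta_\bj=v^{\bar Be_\bj}$. We write $\sim$ for equality up to a monomial of $\Lambda$. There are two cases.

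\begin{itemize}
\item[(A)] The matrix $B_J/G$ is zero. Then $\eta_\bj\in\Lambda$ and $v_\bj'\sim v_\bj^{-1}(1+\eta_\bj)$ for $\bj\subset J$.
\item[(B)] The set $J$ consists of two orbits, neither containing an arrow. We label them $1$ and $2$ so that $\bar b_{12}=\alpha>0$ and $\bar b_{21}=-\beta<0$. Then
$$\eta_1\sim v_2^{-\beta},\quad \eta_2\sim v_1^\alpha,\quad v_1'\sim v_1^{-1}v_2^\beta(1+\eta_1),\quad v_2'\sim v_2^{-1}(1+\eta_2).$$
\end{itemize}

\emph{Step 1: the hypothesis of Lemma \ref{lem:finite} holds.}
Every element of $\pi(\cA(B))$ is a $\Z$-linear combination of elements $\pi(Z)$, where $Z$ is a product of variables $\tilde z$.

In case (A), the element $\prod_{\bj\subset J}v'_\bj$ is homogeneous of degree $-1$ in each $v_\bj$ with $\bj\subset J$. So some $Z$ has a non-zero component of degree $(-1)_{\bj\subset J}$ for the grading $\deg(y^nu^p)=((\rho p)_\bj)_{\bj\subset J}$. Each $\hat y_j$ with $j\in J$ has degree zero. Hence the automorphism $\Theta_J$ preserves the grading, and $\Theta_J(Z)$ has a non-zero component of the same degree.

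In case (B), let $\hat\Lambda=\Lambda[[v_1,v_2^{-1}]]$ and let $\fm$ be its ideal $(v_1,v_2^{-1})$. As $\eta_1,\eta_2\in\fm$, we can apply $\pi$ term by term to power series in $(\hat y_j)_{j\in J}$. As $\Theta_J$ commutes with $G$, the series $\pi(P_j^*)\in1+\fm$ depends only on the orbit of $j$. We get a morphism of $\Lambda$-algebras
$$\theta:\Z[\bv^{\pm1}]\to\hat\Lambda[v_1^{-1},v_2],\qquad v_\bj\mapsto v_\bj\,\pi(P_j^*),$$
with $\theta(\pi Z)=\pi(\Theta_JZ)$ for every finite $Z$. Up to a monomial of $\Lambda$,
$$\theta\big(v_1'(v_2')^{\beta+1}\big)\in v_1^{-1}v_2^{-1}(1+\fm).$$
Hence some $\Theta_J(Z)$ contains a monomial $y^nu^p$ with $(\rho p)_1=(\rho p)_2=-1$.

\emph{Step 2: a birational automorphism.}
By Lemma \ref{lem:finite}, all the $\vartheta_q$ are finite. Our hypotheses also hold for $-B$, with the same $J$, so all the $\vartheta_q^{-B}$ are finite as well. Thus $P_j$ and $P_j^*$ are finite. Moreover, $\Theta_J(\tilde z)$ is finite for every $z\in\Cl(B)$, by Lemma \ref{lem:positive}, Corollary \ref{cor:finite} and \eqref{eq:opposite}.

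By \eqref{eq:P}, $\Theta_J$ and $\Theta_J^{-1}$ are now given by subtraction-free rational functions. At $\by=1$ they define mutually inverse bijections of $\R_{>0}^I$ which commute with $G$. Restricting to the $G$-fixed points, we obtain an automorphism $\theta$ of the field $\Q(\bv)$. It fixes $\Lambda$ and satisfies, for $j\in J$,
\begin{equation}\label{eq:theta}
\theta(v_\bj)=v_\bj\,\pi(P_j^*),\qquad \theta\big(v_\bj^{-1}\pi(P_j)\big)=v_\bj^{-1},\qquad \theta(R)\subset\Z[\bv^{\pm1}].
\end{equation}
In case (B), it extends the morphism of Step 1.

\emph{Step 3: for $k\in J$, the value of $\pi(P_k)$ at $\bv=1$ is at least $3$.}
Choose an arrow $k\to j$ with $j\in J$. Lemma \ref{lem:triangular} gives $\Theta_{\{k,j\}}=\Theta_{\{k\}}\Theta_{\{j\}}$. Setting $y_i=0$ for $i\ne k,j$ therefore turns $P_k$ into
$$1+\hat y_k(1+\hat y_j)^{|b_{jk}|}.$$
The remaining coefficients of $P_k$ are non-negative, which proves the claim.

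\emph{Step 4: the contradiction.}
In case (A), take any $k\in J$. Then $\pi(P_k)\in\Lambda$. By \eqref{eq:theta}, $\theta(v_\bk')=v_\bk'/\pi(P_k)$, and this lies in $\Z[\bv^{\pm1}]$. But its value at $\bv=1$ is strictly between $0$ and $1$, by Step 3.

In case (B), take $k$ in the orbit $2$ and set $w=v_2^{-1}(1+\eta_2)\in R$. Mutate $\bu$ once at each vertex of this orbit. The orbit contains no arrow, so each new variable projects to the product of $w$ and a monomial of $\Lambda[v_1^{\pm1}]$. Applying Theorem \ref{thm:theta}(4) to $\vartheta_{-e_k}$, we get
$$v_2^{-1}\pi(P_k)\in\Lambda[v_1^{\pm1},w^{\pm1}].$$
Write $\pi(P_k)=\sum_{r\ge0}f_rv_2^{-r}$ with $f_r\in\Lambda[v_1]$. Then
$$v_2^{-1}\pi(P_k)=wH,\qquad H=\sum_{r\geq0}\frac{f_r}{(1+\eta_2)^{r+1}}\,w^r.$$
As $w$ is transcendental over $\Lambda[v_1]$, each $f_r/(1+\eta_2)^{r+1}$ lies in $\Lambda[v_1^{\pm1}]$. It has no pole along $v_1=0$, so it lies in $\Lambda[v_1]$. Hence $H\in\Lambda[v_1,w]\subset R$.

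By \eqref{eq:theta}, $\theta(w)$ and $\theta(H)$ are Laurent polynomials whose product is $v_2^{-1}$. So $\theta(H)$ is a Laurent monomial up to sign. On the other hand,
$$\theta(H)=\theta(\pi(P_k))/\theta(1+\eta_2)\in1+\fm.$$
Thus $\theta(H)=1$ and $H=1$. This means that $\pi(P_k)=1+\eta_2$, contradicting Step 3.
\end{proof}

\subsection{The converse theorem}

\begin{theorem}\label{thm:converse}
Let $G$ be a group of automorphisms of a skew-symmetrizable matrix $B$. If $\cA(B/G)\subset\pi(\cA(B))$, then $(B,G)$ is a stable admissible pair.
\end{theorem}
\begin{proof}
The pair is admissible by Proposition \ref{prop:key}. By Lemma \ref{lem:step}, an orbit mutation of the initial seed changes neither $\cA(B/G)$ nor $\pi(\cA(B))$. So each pair $(\mu_\bk^GB,G)$ again satisfies the hypothesis, and we conclude by induction on the number of orbit mutations.
\end{proof}

\section{Defects and strongly connected components}\label{sec:defects}

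We now turn to sufficient conditions. We record the obstructions to stability in a set of vectors attached to the initial seed, and we then locate these vectors.

\subsection{Projection of the scattering diagram}

Let $\bar\GG$ be the group attached to $\bar B$, and let $\GG^G$ be the group of elements of $\GG$ commuting with $G$. The following lemma is an algebraic form of the construction of \cite{Zhou,MQ}; see also \cite[\S3]{CMQ} and \cite{Fei}.

\begin{lem}\label{lem:projection}
The linear map $X_n\mapsto X_{\rho n}$ induces a group morphism $\rho_*:\GG^G\to\bar\GG$, and
$$\Omega_{\bar n}(\rho_*h,\bar m)=\sum_{\rho n=\bar n}\Omega_n(h,s\bar m).$$
\end{lem}
\begin{proof}
Let $\sum c_nX_n$ be $G$-invariant. Fix $\bar n$ and set $c=\sum_{\rho n=\bar n}c_n$. The vector $\sum_{\rho n=\bar n}c_nn$ is invariant, so it equals $c\,s\bar n$. Hence, for all $n'$,
$$\sum_{\rho n=\bar n}c_n\,\omega(n,n')=c\,\pr{s\bar n}{Bn'}=c\,\omega(\bar n,\rho n').$$
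So the map preserves brackets of invariant elements. By uniqueness, the three factors of $h\in\GG^G$ at the invariant point $s\bar m$ lie in $\GG^G$. Since $\pr n{s\bar m}=\pr{\rho n}{\bar m}$, their images are the three factors of $\rho_*h$ at $\bar m$.
\end{proof}

\begin{defi}
A \emph{defect} of $(B,G)$ is a vector $\bar n\in\N^{\bar I}$ with at least two non-zero coordinates such that $a_{\bar n}(\rho_*\Theta(B))\neq0$.
\end{defi}

\begin{lem}\label{lem:degree2}
Let $\bi\neq\bj$ be two orbits. Then $e_\bi+e_\bj$ is a defect if and only if $\bi$ and $\bj$ are joined by arrows in both directions.
\end{lem}
\begin{proof}
By Lemma \ref{lem:initial}, the coefficients of $X_{e_i}$ and $X_{e_i+e_j}$ in $\log\Theta$ are $1/d_i$ and $|\omega(e_i,e_j)|/(2d_id_j)$. The same lemma for $\rho_*\Theta$, together with \eqref{eq:omega}, gives
$$a_{e_\bi+e_\bj}(\rho_*\Theta)=\frac1{2d_id_j}\Big(\sum|\omega(e_{i'},e_{j'})|-\Big|\sum\omega(e_{i'},e_{j'})\Big|\Big),$$
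where both sums run over $i'\in\bi$ and $j'\in\bj$.
\end{proof}

\subsection{A criterion for stability}

Mutations of initial data were studied by Mou for quivers with potential \cite{Mou}. We need an analogue for the projected diagram.

\begin{lem}\label{lem:transport}
Let $(B,G)$ be admissible and $B'=\mu_\bk^G(B)$. The tropical mutation $\tau_\bk$ of $B/G$ is a bijection from the defects of $(B,G)$ to those of $(B',G)$.
\end{lem}
\begin{proof}
Let $\bar n\in\Z^{\bar I}\setminus\Z e_\bk$ and $\bar n'=\tau_\bk(\bar n)$. Choose $\eps$ with $\eps(\bar B\bar n)_\bk\ge0$. Then $\bar n'=\bar T_\eps\bar n$, and $\bar B'\bar n'=\bar S_\eps\bar B\bar n$ by \eqref{eq:ST}.

Since $\bar n$ is not proportional to $e_\bk$, there are points $\bar m$ arbitrarily close to $\bar B\bar n$ with $\pr{\bar n}{\bar m}=0$ and $\eps\bar m_\bk>0$. The point $\bar S_\eps\bar m$ is then orthogonal to $\bar n'$ and close to $\bar B'\bar n'$. Lemmas \ref{lem:initial}(1), \ref{lem:projection} and \ref{lem:step}(2), with Corollary \ref{cor:mutation}, give
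\begin{align*}
a_{\bar n}(\rho_*\Theta(B))&=\sum_{\rho n=\bar n}\Omega_n(\Theta(B),s\bar m)\\
&=\sum_{\rho n'=\bar n'}\Omega_{n'}(\Theta(B'),s\bar S_\eps\bar m)=a_{\bar n'}(\rho_*\Theta(B')).
\end{align*}
If this number is non-zero, both $\bar n$ and $\bar n'$ are non-negative. As $\tau_\bk$ is an involution fixing $\N e_\bj$ pointwise for $\bj\ne\bk$, one of them has a single non-zero coordinate if and only if the other has.
\end{proof}

\begin{theorem}\label{thm:defects}
An admissible pair $(B,G)$ is stable if and only if $\nu_{\bar n}(z)\ge0$ for every defect $\bar n$ and every $z\in\Cl(B/G)$.
\end{theorem}
\begin{proof}
Assume that the pair is stable. By Lemma \ref{lem:transport}, every sequence of tropical mutations takes a defect to a defect, hence to a non-negative vector. Lemma \ref{lem:trop} gives the inequalities.

Otherwise, take a shortest sequence of orbit mutations leading to a non-admissible pair $(B',G)$. By Lemma \ref{lem:step}(1), two distinct orbits $\bi,\bj$ are joined in both directions in $B'$. So $e_\bi+e_\bj$ is a defect of $(B',G)$, by Lemma \ref{lem:degree2}. By Lemma \ref{lem:transport}, it is obtained by tropical mutations from a defect $\bar n$ of $(B,G)$. One more tropical mutation, at $\bi$, produces the coordinate $-1$. By Lemma \ref{lem:trop}, $\nu_{\bar n}(z)<0$ for some $z\in\Cl(B/G)$.
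\end{proof}

\begin{rmq}
If $\rho_*\Theta(B)=\Theta(B/G)$, there are no defects. An identity of this kind is what an admissible lift of a reddening sequence provides in Fei's test \cite{Fei}. It is not necessary for stability: it fails for the coverings of the once-punctured torus considered in \cite{CMQ}.
\end{rmq}

\subsection{Triangular extensions}

The next two lemmas involve no group. The first one is known; see \cite{CL}. We include a proof by Muller's comparison of scattering diagrams \cite{Muller}.

\begin{lem}\label{lem:freeze}
Let $I=J\sqcup L$ and $z\in\Cl(B)$. Setting $y_l=0$ and $u_l=1$ for $l\in L$, and $y_j=1$ for $j\in J$, turns $\tilde z$ into a (possibly empty) product of elements of $\Cl(B_J)$.
\end{lem}
\begin{proof}
The support of $\fD_J$ is contained in that of $\fD(B)$. So a cluster cone of $\fD(B)$ whose interior meets a cluster cone of $\fD_J$ is contained in that cone.

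We claim that every cluster cone of $\fD(B)$ lies in a cluster cone of $\fD_J$. This holds for the positive orthant. If it holds for a cone $\sigma$, then a general point of a facet of $\sigma$ has a neighbourhood covered by at most two cluster cones of $\fD_J$. Hence it holds for the cone adjacent to $\sigma$ along that facet, and the claim follows by induction.

Write $\tilde z=(\Theta^m_-)^{-1}(u^\gamma)$ as in Theorem \ref{thm:GHKK}(3). Setting $y_l=0$ for $l\in L$ gives $((\Theta_J)^m_-)^{-1}(u^\gamma)$. By the claim, this is a cluster monomial of the seed with $L$ frozen.
\end{proof}

\begin{lem}\label{lem:extension}
Let $I=J\sqcup L$, and assume that all arrows between $J$ and $L$ go in the same direction. Let $n\in\N^I$ be supported in $J$. If $\nu_n\ge0$ on $\Cl(B_J)$, then $\nu_n\ge0$ on $\Cl(B)$.
\end{lem}
\begin{proof}
Replacing $B$ by $-B$ if necessary, we assume that $b_{jl}\ge0$ for $j\in J$, $l\in L$. For $m\in\R^I$, let $\deg_m$ be the top degree on $\Q(\by)$ for which $\deg_m(y^{n'})=\pr{n'}m$. Fix $z\in\Cl(B)$, and let $F^0_z$ be obtained from $F_z$ by setting $y_l=0$ for $l\in L$. We claim that
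\begin{equation}\label{eq:deg}
\deg_mF_z=\deg_mF^0_z\qquad\text{whenever }m_l\le0\text{ for all }l\in L.
\end{equation}
By continuity, it is enough to prove this on $U=\{m_J\}\times\R^L_{<0}$, where $m_J\in\R^J$ is generic.

Let $m\in U$. We have $\Theta=\Theta_J\Theta_L$ by Lemma \ref{lem:triangular}, and $\Theta_L\in\exp\fg^m_-$. Hence $\Theta^m_0=(\Theta_J)_0^m=1$. Let $k_0,\dots,k_{r-1}$ be a sequence of mutations leading to $z$, with matrices $B^{(0)}=B,\dots,B^{(r)}$. Set $m^{(0)}=m$ and $m^{(t+1)}=S_{\eps_t}m^{(t)}$. Here $S_{\eps_t}$ refers to $B^{(t)}$ and $k_t$, and $\eps_t$ is the sign of $m^{(t)}_{k_t}$.

If $\Theta(B^{(t)})$ has trivial middle factor at $m^{(t)}$, then no coordinate of $m^{(t)}$ vanishes, by Lemma \ref{lem:initial}(2). So $\eps_t$ is defined, and Corollary \ref{cor:mutation} gives the same triviality at step $t+1$. By induction, no coordinate of any $m^{(t)}$ vanishes for $m\in U$. As $U$ is connected, the signs $\eps_t$ are constant on $U$, and each $m^{(t)}$ is an affine function of $m\in U$.

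Let $Y_i^{(t)}\in\Q(\by)$ be the $Y$-variables along this sequence. They start from $Y_i^{(0)}=y_i$ and mutate by
$$Y_k'=Y_k^{-1},\qquad Y_i'=Y_iY_k^{[b_{ki}]_+}(1+Y_k)^{-b_{ki}}\quad(i\neq k).$$
Comparing this rule with $S_{\eps_t}$ gives $\deg_mY_i^{(t)}=d_im_i^{(t)}$. By \cite[Propositions 3.13 and 5.1]{FZ4}, the $F$-polynomials satisfy, for $k=k_t$,
$$F_k^{(t)}F_k^{(t+1)}=M_t\,(1+Y_k^{(t)}),$$
where $M_t$ is a monomial in the $y_i$ and the $F_i^{(t)}$. The function $\deg_m(1+Y_k^{(t)})=d_k[m_k^{(t)}]_+$ is affine on $U$. By induction, so is $\deg_mF_z$. This function is also bounded on $U$, since it lies between $0$ and $\deg_{(m_J,0)}F_z$. It is therefore constant. Letting all $m_l$ with $l\in L$ tend to $-\infty$ proves \eqref{eq:deg}.

Now let $\gamma$ be the $g$-vector of $z$. We have $(Bn)_l\le0$ for $l\in L$, and $\pr n{Bn'}=-\pr{n'}{Bn}$. Positivity and \eqref{eq:deg} give
$$\nu_n(z)=\pr n\gamma-\deg_{Bn}F_z=\pr n\gamma-\deg_{Bn}F_z^0=\nu_n(z^0),$$
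where $z^0$ is the specialization of $\tilde z$ in Lemma \ref{lem:freeze}. By that lemma, $\nu_n(z^0)\geq0$.
\end{proof}

\begin{prop}\label{prop:triangular}
Let $I=J\sqcup L$, where $J,L$ are unions of orbits and there is no arrow from $L$ to $J$. If $(B_J,G)$ and $(B_L,G)$ are stable admissible pairs, then so is $(B,G)$.
\end{prop}
\begin{proof}
A path between two vertices of one orbit stays in $J$ or in $L$, so $(B,G)$ is admissible. By Lemmas \ref{lem:triangular} and \ref{lem:projection}, $\rho_*\Theta=(\rho_*\Theta_J)(\rho_*\Theta_L)$. There is no arrow from $L/G$ to $J/G$ in $B/G$, so Lemma \ref{lem:triangular} applies to this product. Thus every defect $\bar n$ of $(B,G)$ is a defect of $(B_J,G)$ or of $(B_L,G)$.

By Theorem \ref{thm:defects}, $\nu_{\bar n}$ is non-negative on $\Cl(B_J/G)$ in the first case, and on $\Cl(B_L/G)$ in the second. By Lemma \ref{lem:extension} for the matrix $B/G$, it is non-negative on $\Cl(B/G)$. Theorem \ref{thm:defects} now shows that $(B,G)$ is stable.
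\end{proof}

\subsection{The main theorem}

Two vertices lie in the same \emph{strongly connected component} if each can be reached from the other by a path. The group $G$ permutes the components, and we write $G_C$ for the stabilizer of a component $C$.

\begin{theorem}\label{thm:main}
Let $B$ be a skew-symmetrizable matrix and $G$ any group of automorphisms of $B$. The following are equivalent:
\begin{enumerate}
\item $\cA(B/G)\subset\pi(\cA(B))$;
\item $\Cl(B/G)\subset\pi(\Cl(B))$;
\item $(B,G)$ is a stable admissible pair;
\item $(B_C,G_C)$ is a stable admissible pair for every strongly connected component $C$ of $B$.
\end{enumerate}
\end{theorem}
\begin{proof}
The implications (3)$\Rightarrow$(2)$\Rightarrow$(1) are Dupont's, and follow by iterating Lemma \ref{lem:step}. Theorem \ref{thm:converse} is (1)$\Rightarrow$(3).

Let $C$ be a component and $GC$ the union of its translates. An arrow from $C$ to $gC$ yields a closed path through $C,gC,g^2C,\dots$, so that $gC=C$. Hence no arrow joins two distinct translates. Moreover, two vertices of $C$ are in the same $G$-orbit exactly when they are in the same $G_C$-orbit. It follows that $(B_{GC},G)$ is stable admissible if and only if $(B_C,G_C)$ is. Restriction to $GC$ commutes with mutations in $GC$, so (3)$\Rightarrow$(4).

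Assume (4), and argue by induction on $|I|$. Choose a component $C$ receiving no arrow from another component. Set $J=GC$ and $L=I\setminus J$, so that there is no arrow from $L$ to $J$. The pair $(B_J,G)$ is stable admissible by the previous paragraph, and $(B_L,G)$ is so by induction. Proposition \ref{prop:triangular} gives (3).
\end{proof}

\begin{corol}\label{cor:nopath}
If no path joins two distinct vertices of one orbit, then $(B,G)$ is a stable admissible pair, and $\cA(B/G)\subset\pi(\cA(B))$.
\end{corol}
\begin{proof}
Each $G_C$ acts trivially on $C$, so condition (4) holds.
\end{proof}

\section{Equality and unfoldings}\label{sec:applications}

\subsection{The case of equality}

An upper bound for the projection holds without stability.

\begin{lem}\label{lem:upper}
If $(B,G)$ is admissible, then $\pi(\cA(B))\subset\cU(B/G)$.
\end{lem}
\begin{proof}
Use principal coefficients on both sides and send $y_i$ to $y_\bi$. Each $\tilde z$ is a Laurent polynomial in $\bu$ and in each cluster $\mu_\bk^G(\bu)$. By admissibility, these clusters project to $\bv$ and $\mu_\bk(\bv)$. So the image of $\tilde z$ is a Laurent polynomial in $\bv$ and in all adjacent clusters. The extended exchange matrix has full rank, so this image is a Laurent polynomial in every cluster \cite[Corollary 1.9]{BFZ}. Now set $y_\bi=1$.
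\end{proof}

Together with Theorem \ref{thm:main}, this gives:

\begin{corol}\label{cor:equality}
Assume that $\cA(B/G)=\cU(B/G)$. Then $\pi(\cA(B))=\cA(B/G)$ if and only if $(B,G)$ is a stable admissible pair. If the pair is admissible but not stable, then $\pi(\cA(B))\subsetneq\cA(B/G)$.
\end{corol}

The assumption holds whenever $\cA(B/G)$ is locally acyclic \cite{MullerAU}. The ``if'' part is elementary and is in the spirit of the surjectivity results of \cite{Dupont,HL,Ye,JO}. The ``only if'' part rests on Theorem \ref{thm:converse}.

\begin{exmp}\label{ex:hexagon}
Theorem \ref{thm:converse} fails over $\Q$. Let $Q$ be the oriented cycle on $\Z/6\Z$ and let $G$ be generated by $i\mapsto i+3$. This pair is admissible but not stable \cite[Remark 2.18]{Dupont}. The quotient is the oriented triangle, of type $\mathbb A_3$, so $\pi(\cA(Q))\subsetneq\cA(Q/G)$. The cluster variables of the triangle are
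$$v_i,\qquad\frac{v_j+v_k}{v_i},\qquad\frac{v_1+v_2+v_3}{v_jv_k},\qquad\{i,j,k\}=\{1,2,3\}.$$
The first two kinds are $\pi(u_i)$ and $\pi(u_i')$. Mutating $Q$ at $2,3,4,5,6$ in this order produces $u_1\sum_{i\in\Z/6\Z}(u_iu_{i+1})^{-1}$, which projects to $2(v_1+v_2+v_3)/(v_2v_3)$. By rotation, the two algebras coincide once $2$ is inverted.
\end{exmp}

\begin{exmp}\label{ex:strict}
The inclusion in Theorem \ref{thm:main} can be strict. Let $Q$ have vertices $a,b,c_1,\dots,c_4$, two arrows $a\to b$, and arrows $b\to c_i\to a$ for each $i$. Let $G=\mathfrak S_4$ permute the $c_i$. The pair is admissible, and every orbit mutation reverses all arrows, so it is stable. Naming variables after vertices, the exchange relations in every seed of $\cA(Q/G)$ read
$$aa'=b^2+c^4,\qquad bb'=a^2+c^4,\qquad cc'=a+b.$$
Set $\deg a=\deg b=2$ and $\deg c=1$. All cluster variables are then homogeneous of degree $1$ or $2$, so the degree zero part of $\cA(Q/G)$ is $\Z$. On the other hand, mutating $Q$ at $c_1,c_2,a$ produces $(c_3c_4+c_1'c_2')/a$, where $c_i'=(a+b)/c_i$. Its projection
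$$\frac{c^4+(a+b)^2}{ac^2}$$
has degree zero and is not constant. Hence $\cA(Q/G)\subsetneq\pi(\cA(Q))$.
\end{exmp}

We do not know a criterion for equality when $\cA(B/G)\ne\cU(B/G)$.

\subsection{Existence of unfoldings}

Some skew-symmetrizable matrices are not the quotient of any stable admissible pair $(Q,G)$ with $Q$ a quiver \cite[\S14]{LZ}. By Theorem \ref{thm:main}, for such a matrix the inclusion $\cA(Q/G)\subset\pi(\cA(Q))$ fails for every presentation as a quotient of a quiver. The next result shows that this requires a non-simply-laced arrow on an oriented cycle.

\begin{prop}
Let $A=(a_{ij})$ be a skew-symmetrizable matrix such that $a_{ij}=-a_{ji}$ for every arrow $i\to j$ lying on an oriented cycle. Then $A=Q/G$ for a stable admissible pair $(Q,G)$, where $Q$ is a quiver and $G$ is cyclic. In particular, $\Cl(A)\subset\pi(\Cl(Q))$.
\end{prop}
\begin{proof}
We use the standard cyclic covering (compare \cite[\S14.1]{Lusztig}). Choose positive integers $r_i$ with $a_{ij}r_j=-a_{ji}r_i$, and set $r_{ij}=\gcd(r_i,r_j)$. The vertices of $Q$ are the pairs $(i,x)$ with $x\in\Z/r_i\Z$. Its matrix is
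$$b_{(i,x),(j,x')}=\begin{cases}a_{ij}r_{ij}/r_i&\text{if }x\equiv x'\pmod{r_{ij}},\\0&\text{otherwise.}\end{cases}$$
This matrix is skew-symmetric, and it is integral since $r_i$ divides $a_{ij}r_j$. The map $(i,x)\mapsto(i,x+1)$ generates a group $G$ of automorphisms with $Q/G=A$.

A path from $(i,x)$ to $(i,x')$ projects to a closed path of $A$. By hypothesis, $r_j$ is constant along this closed path. So the second coordinate is constant along the original path, and $x=x'$. Corollary \ref{cor:nopath} applies.
\end{proof}

The strongly connected components of $A$ may be arbitrary quivers here. In particular, they may be quivers with no reddening sequence, such as the Markov quiver.

\end{document}
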